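\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sX}{{\sf X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\NPTIME}{\textsc{NPTime}}

\title{A Dichotomy for the Monadic Extensions\\ of the Syllogistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that finitely many sentence-forms of monadic first-order logic
with identity are added to the classical syllogistic. We show that the
satisfiability problem for the resulting language is either in \PTIME{}
or \NPTIME-complete. Moreover, syllogistic reasoning accounts for the
tractable cases. Either finitely many valid syllogistic rules, possibly
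using auxiliary sentence-forms, directly refute every unsatisfiable set
of sentences, or the problem is \NPTIME-complete and no such rules
exist. The only exceptions occur among languages which can force the
domain to have exactly two elements. Whether such rules exist is
decidable for sentence-forms without identity, and undecidable in
general.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The classical syllogistic has four sentence-forms:
\begin{equation}
\begin{array}{ll}
\mbox{Every $p$ is a $q$}\hspace{3cm} & \mbox{Some $p$ is a $q$}\\
\mbox{No $p$ is a $q$} & \mbox{Some $p$ is not a $q$.}
\end{array}
\label{eq:classical}
\end{equation}
Many others suggest themselves as additions, for example:
\begin{equation}
\begin{array}{ll}
\mbox{Every $p$ is identical to every $q$}\hspace{0.5cm} &
\mbox{At most one $p$ is not a $q$}\\
\mbox{Every non-$p$ is a $q$} &
\mbox{Every $p$ which is a $q$ is an $r$.}
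\end{array}
\label{eq:extra}
\end{equation}
Which additions leave us with a language that can still be handled by
finitely many syllogisms?

The known answers concern particular languages. The classical
syllogistic has a finite, sound and complete set of rules, with or
without negated nouns~\cite{PHM09}. Pratt-Hartmann~\cite{PH11} showed
that the Hamiltonian syllogistic, in which predicates may be
universally quantified, has no such set, but does have one that refutes
every unsatisfiable collection of sentences. Rules of this kind always
yield a polynomial-time algorithm; he also showed that negating nouns
makes the Hamiltonian syllogistic \NPTIME-complete. The syllogistic
with {\em at most one} and {\em more than one} is likewise
\NPTIME-complete~\cite{PH13}. Work on transitive verbs has revealed a
complication: a language may lack a complete set of rules although some
larger language has one~\cite{PH14,KM21}. Kruckman and
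Moss~\cite{KM21} ask for a general theory explaining which logics have
syllogistic proof systems.

This paper provides such a theory for direct refutation in the
{\em monadic} case. We consider every language obtained by adding
to~\eqref{eq:classical} finitely many sentence-forms which, like those
in~\eqref{eq:extra}, are definable in monadic first-order logic with
identity. In view of the complication just mentioned, we allow the rules
to use finitely many auxiliary forms. We show that all these languages
are either tractable or \NPTIME-complete. Apart from an exception
caused by two-element domains, each has a finite refutation system
unless 3SAT reduces to it by a first-order reduction, and in that case
it has none. No complexity-theoretic hypothesis is involved. Sharp as
this boundary is, it cannot be located effectively: it is decidable for
forms without identity, but undecidable once identity is admitted. We
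do not treat transitive verbs, or systems with unrestricted
{\em reductio ad absurdum}.

Our satisfiability problems are also constraint satisfaction problems
whose variables range over sets. Those without identity are essentially
the {\em set constraint} problems, among which Bodirsky and
Hils~\cite{BH12} found a maximal tractable class. The closest
classifications are those of Kompatscher and Pham~\cite{KP18}, for
relations definable in the generic partial order, and of Bodirsky and
Bodor~\cite{BB24}, who proved that first-order expansions of the basic
relations of the spatial calculus RCC5 are either solvable in Datalog
or \NPTIME-complete. Their languages need not contain all
of~\eqref{eq:classical}, so their theorems are not special cases of
ours. On the other hand, their relations depend only on inclusions and
overlaps between pairs of sets, whereas ours may involve arbitrary
Boolean combinations and counting.

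Several tools are borrowed from that field. Our core types are modelled
on Bodirsky's cores~\cite{Bod07}, and the passage to a finite problem
about types resembles that of Bodirsky and Mottet~\cite{BM18}. We use
absorption in the relational form described by Barto and
Kazda~\cite{BKaz16}, and Lemma~\ref{lma:select} adapts part of Barto
and Kozik's proof of the bounded width theorem~\cite{BK14}. The main
new step is Theorem~\ref{theo:absorb}, which says that absorption is
always available unless the language can encode 3SAT.

\section{Syntax and semantics}
\label{sec:synsem}
We assume an infinite supply of {\em atoms} $p,q,\ldots$, standing for
nouns. A {\em structure} interprets atoms as subsets of a non-empty
domain. A {\em literal} is an atom $p$ (positive) or its complement
$\bar p$ (negative), and a {\em cell} is a conjunction of literals.
Given a structure, we use the same symbol for a cell and its extension.
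A {\em row} on a finite set of atoms is an assignment of $0$ or $1$ to
each of them. We regard rows as cells, so that every element has a row
and every row has a {\em size}. Rows which differ at exactly one atom
are {\em neighbours}. Bold letters denote tuples of atoms, with
repetitions allowed.

A $k$-place {\em form} is an isomorphism-invariant property $Q$ of a
domain together with $k$ of its subsets. It gives rise to
{\em formulas} $Q(p_1,\ldots,p_k)$. A form is {\em first-order} if it
is defined by a sentence of monadic first-order logic with identity,
and {\em identity-free} if it is defined by such a sentence without
identity. Every first-order form has a {\em threshold} $t$: its truth
depends only on the sizes of the $2^k$ rows, counted up to $t$. The
identity-free forms are those with threshold $1$.

A {\em language} is a finite set of forms which includes the four
classical forms, written $\forall(p,q)$, $\exists(p,q)$,
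$\forall(p,\bar q)$ and $\exists(p,\bar q)$. It is first-order, or
identity-free, if all its forms are. We write $\mathrm{Sat}(\cL)$ for
the problem of deciding whether a finite set of $\cL$-formulas has a
model. We say that $\cL$ {\em isolates} $n$ if some finite set of
$\cL$-formulas has a model with $n$ elements and no larger model. An
identity-free language isolates no number. Nor does a language whose
forms are unaffected by adding elements that lie in none of the sets
mentioned.

A set of rows is {\em Horn} if it is closed under coordinatewise meet,
and {\em bijunctive} if it is closed under coordinatewise majority.
Equivalently, its prime implicates all have at most one positive
literal, or, respectively, all have at most two literals. A bijunctive
set contains a row satisfying a given cell provided that it contains
such a row for every two (possibly equal) literals of that cell.

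\section{Proof theory}
\label{sec:proof}
Following~\cite{PH11}, a {\em syllogistic rule} consists of finitely
many formulas, its antecedents, and one further formula, its
consequent. It is {\em valid} if the antecedents entail the consequent.
We write $\Phi\vdash_\sX\varphi$ if $\varphi$ can be reached from
$\Phi$ by applying instances of rules in $\sX$, where instances arise
by substituting atoms for atoms. No assumptions are discharged.

A {\em refutation calculus} for $\cL$ is a finite set $\sX$ of valid
rules, in some language $\cL'\supseteq\cL$, such that
$\Phi\vdash_\sX\exists(p,\bar p)$ for some $p$ whenever $\Phi$ is an
unsatisfiable finite set of $\cL$-formulas. The forms in
$\cL'\setminus\cL$ are {\em auxiliary}, and need not be first-order.
Note that, if $\cL$ has no refutation calculus, then no extension of
$\cL$ has a finite, sound and refutation-complete set of rules.

If $\cL$ is closed under negation, a refutation calculus can be made to
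derive every entailment $\Phi\models\theta$ in $\cL$. Add the
disjunctions of pairs of forms as auxiliary forms, and carry $\theta$
as an idle disjunct through a refutation of $\Phi\cup\{\neg\theta\}$.
This needs only a copy of each rule with an idle disjunct, together
with rules for introducing $\theta\vee\neg\theta$, for weakening, and
for dropping an absurd disjunct.

We regard a finite set of formulas as a relational structure on its
atoms. A {\em Datalog program} is then a finite set of rules whose
consequents use new, uninterpreted symbols. It {\em rejects} $\Phi$ if
it derives a designated goal from $\Phi$. By substitution, derivations
may be confined to the atoms of $\Phi$.

\begin{lemma}
\label{lma:datalog}
A language $\cL$ has a refutation calculus if and only if some Datalog
program rejects exactly the unsatisfiable sets of $\cL$-formulas. If
$\cL$ is identity-free, the auxiliary forms may be taken to be
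identity-free.
\end{lemma}
\begin{proof}
A calculus becomes a program if we forget what its forms mean.
Conversely, take a program and a domain $A$. Treat the subsets of $A$
as atoms, run the program on all true $\cL$-statements about them, and
let each new symbol hold of just those tuples for which it is derived.
This defines forms which make all the rules valid. The goal is never
derived, since any derivation starts from a finite satisfiable set. So
we may validly infer $\exists(p,\bar p)$ from the goal.

If $\cL$ is identity-free, evaluate each of these forms instead in the
countable structure which has the same rows as the given one, each
infinitely often. This change of structure does not affect
$\cL$-formulas. Hence the rules remain valid, and the forms now have
threshold $1$.
\end{proof}

Call $\cL$ {\em hard} if 3SAT reduces to $\mathrm{Sat}(\cL)$ by a
first-order reduction, that is, a first-order interpretation of one
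class of finite structures in another. Such reductions compose. They
include all those which replace each variable and clause by a fixed
gadget, for instance the usual reduction of 3SAT to 3-colourability.

\begin{lemma}
\label{lma:hard}
If $\cL$ is first-order, $\mathrm{Sat}(\cL)$ is in \NPTIME. If $\cL$ is
also hard, then $\mathrm{Sat}(\cL)$ is \NPTIME-complete and $\cL$ has
no refutation calculus.
\end{lemma}
\begin{proof}
Let $t$ be a common threshold. Given a model, keep $t$ elements from
each row on the atoms of each formula, or all of them if there are
fewer. The result is a model of linear size. For the last claim,
solvability of linear equations over $\mathbb{Z}_2$ with three
variables each, and hence 3SAT, is not definable in fixed-point logic,
even with counting~\cite{ABD09}. That logic includes Datalog and is
closed under first-order reductions.
\end{proof}

Our results for a first-order language $\cL$ are as follows.
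\begin{enumerate}
\item $\mathrm{Sat}(\cL)$ is in \PTIME{} or is \NPTIME-complete
(Theorem~\ref{theo:main}).
\item If $\cL$ does not isolate $2$, it has a refutation calculus if and
only if it is not hard. The proviso is needed
(Theorem~\ref{theo:main}).
\item It is decidable whether a given identity-free language has a
refutation calculus (Theorem~\ref{theo:dec}).
\item It is undecidable whether a given first-order language has one
(Theorem~\ref{theo:undec}).
\end{enumerate}

\section{The core types of a language which is not hard}
\label{sec:core}
Fix a first-order language $\cL$, whose forms have at most $k\geq2$
places and threshold $t$. In this section and the next, all structures
are countably infinite.

An {\em instance} is a finite set of $\cL$-formulas and statements
``$p$ is infinite''. A property of tuples is {\em expressible} if there
is an instance, possibly with further atoms, such that a tuple has the
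property just in case it can be expanded to a model of that instance.
We add expressible properties to instances freely, always with fresh
further atoms. For any atom $u$ and cell $c$, the classical forms
express $u\subseteq c$. Hence $|c|\geq j$ is expressible for all
$j\leq\infty$.

The {\em type} of a tuple is the function giving the size of each row.
It determines the tuple up to a bijection of domains. A row is
{\em generic} if its size is infinite, and a literal is {\em balanced}
if both it and its complement are infinite. A type is a
{\em core type} if having that type is expressible or, equivalently, if
some satisfiable instance forces it. Restrictions of core types to
subtuples are therefore core types. A {\em core model} of an instance
is one whose type on all the atoms of the instance is a core type. This
section establishes

\begin{theorem}
\label{theo:core}
Suppose $\cL$ is not hard. Then every row of a core type has size $0$,
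$1$ or $\infty$. Furthermore, either the generic rows of every core type
form a Horn set, or the generic rows of every core type form a
bijunctive set.
\end{theorem}

The first lemma allows us to use instances when proving $\cL$ hard.

\begin{lemma}
\label{lma:inf}
Satisfiability of instances reduces to $\mathrm{Sat}(\cL)$ by a
first-order reduction.
\end{lemma}
\begin{proof}
Let the instance have $f$ formulas. We may assume that it declares some
atom infinite. In any structure, finite or not, at most $2^ktf$
elements lie in a row of size less than $t$ on the atoms of one of these
formulas. Any other element can be copied infinitely often without
affecting them. So replace ``$p$ is infinite'' by formulas giving $p$
more than $2^ktf$ disjoint non-empty subsets. As $f$ is polynomial in
the number of atoms, the new atoms can be indexed by tuples of old ones.
\end{proof}

\begin{lemma}
\label{lma:basic}
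\textup{(a)} For every model $\fA$ of an instance, there is a core
model in which each row is at least as large, and in which every tuple
having a core type in $\fA$ keeps that type.

\textup{(b)} Two structures which give the same type to their shared
atoms can be amalgamated so that any two of their generic rows which
agree on those atoms combine to a generic row.
\end{lemma}
\begin{proof}
(a) Add the statements expressing the core types present in $\fA$, and
expand $\fA$ accordingly. Any size of at least $t$ can be raised to
$\infty$, and only finitely many types have no other sizes than
$0,\ldots,t-1,\infty$. So some model above $\fA$ has a pointwise maximal
type. Adding the sizes of its rows as lower bounds forces that type.
Now restrict to the original atoms.

(b) Identify the two domains one row of the shared atoms at a time. If
that row is infinite, match infinitely many elements of each of its
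generic extensions on one side with elements of each of its generic
extensions on the other.
\end{proof}

We shall often combine structures for disjoint sets of atoms, called
{\em blocks}, by {\em superposition}. The new domain is the disjoint
union of the old ones. Each element keeps its row in its own block, and
is given a {\em generic} row, of our choosing, in each other block.
Countably many further elements with generic rows in all blocks may be
added. However the choices are made, no block changes its type.

The next lemma generalizes the colouring argument used in~\cite{PH13}.

\begin{lemma}
\label{lma:two}
If some cell has at most $n$ elements in every model of an instance,
and exactly $n$ in some model, where $2\leq n<\infty$, then $\cL$ is
hard.
\end{lemma}
\begin{proof}
Require disjoint non-empty subsets $a,b,a_3,\ldots,a_n$ of the cell.
These must be singletons, so being a singleton is expressible. Adding a
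singleton $x$ inside the cell and disjoint from $a_3,\ldots,a_n$, we
express
\begin{equation}
\mbox{$a$ and $b$ are distinct singletons, and $x$ equals one of them.}
\label{eq:choice}
\end{equation}
Given a graph, take three distinct singletons $a,b,d$. For each vertex
$v$, require $y_v\in\{b,d\}$ and $x_v\in\{a,y_v\}$. For each edge $vw$,
make $x_v$ and $x_w$ disjoint. This instance is satisfiable just in case
the graph is 3-colourable.
\end{proof}

Our other reductions share one layout. Let $F$ be a 3-CNF formula with
three distinct variables in each clause. Each variable gets a block
with two {\em ports}, labelled by the truth-values, and each clause a
block with three ports, labelled by its literals. Each clause port is
{\em connected} to the variable port whose label falsifies its literal.
Thus two blocks have at most one connection, and $F$ is satisfiable if
and only if one port can be selected in each block with no two selected
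ports connected. When we discuss a connection, unprimed letters refer
to its variable end and primed letters to its clause end.

\begin{proof}[Proof of Theorem~\ref{theo:core}]
The first statement follows from Lemma~\ref{lma:two}. For the second,
call a clause on two or more distinct atoms {\em available} if some
instance allows it only finitely many counterexamples in each model,
and has a model in which every row satisfying the clause is generic.

Let $\ell_1\vee\cdots\vee\ell_n$, with $n\geq2$, be a prime implicate
of the generic rows of a core type. For each $i$, some generic row
satisfies $\ell_i$ and no other $\ell_j$. In particular, these literals
are balanced. Take literals $m_i$ on fresh atoms, with $m_i$ negative
whenever $\ell_i$ is. Then $\ell_i\subseteq m_i$ is a classical formula.
Attaching these inclusions by Lemma~\ref{lma:basic}(b), each with its
three permitted rows generic, shows that $m_1\vee\cdots\vee m_n$ is
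available. By the same lemma, the resolvent of two available clauses
sharing only the resolved atom is available.

Suppose one set of generic rows is not Horn and one is not bijunctive.
Then there are available clauses
\[
D=y_1\vee y_2\vee\bar u_1\vee\cdots\vee\bar u_r\quad(r\geq0),
\qquad
N=\bar z_1\vee\cdots\vee\bar z_n\quad(n\geq3).
\]
Resolving $D$ with two copies of $N$, we may assume $n\geq4$. Given
$F$, use the instance for $D$, with ports $y_1,y_2$, as each variable
block, and the instance for $N$, with ports $z_1,z_2,z_3$, as each
clause block. Impose $y\subseteq z'$ along each connection. Finally,
require the intersection of all copies of
$u_1,\ldots,u_r,z_4,\ldots,z_n$ to be infinite.

In any model, some element of this intersection satisfies every copy of
$D$ and $N$. Select a port containing it in each variable block, and a
port omitting it in each clause block. No two selected ports are
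connected, so $F$ is satisfiable.

Conversely, suppose $F$ is satisfiable, and superpose the models
witnessing availability. In each clause block other than its own, give
an element a row with $z_1=z_2=z_3=1$ and $z_4=0$. Give an element of a
clause block, in each adjacent variable block, a row in which the
connected $y$ is false. The inclusions then hold. Now add infinitely
many elements of the required intersection, as follows. In each
variable block they lie in just the port given by a satisfying
assignment, and each clause port takes the value of the port connected
to it. These rows satisfy $D$ and $N$, so extend to generic rows of the
blocks. Thus the instance is satisfiable, and $\cL$ is hard.
\end{proof}

\section{Absorption in a language which is not hard}
\label{sec:absorb}
Throughout this section, $\cL$ is not hard. We speak of the
{\em Horn case} if the generic rows of every core type form a Horn set,
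and of the {\em bijunctive case} otherwise.

A {\em pointed type} is a core type with a distinguished generic row,
its {\em point}. A {\em pointed instance} is a pair $(\Phi,o)$, where
$\Phi$ is an instance and $o$ is a cell. A {\em solution} is a core model
of $\Phi$ together with a generic row satisfying $o$; it gives every
tuple a pointed type. A set of pointed types is {\em definable} if it
consists of those taken by a fixed tuple in the solutions of some
pointed instance.

Singleton sets are definable. Further, we may require a tuple of a
pointed instance to have an expressible property, or to lie in a
definable set, by conjoining the defining instance and its cell. By
Lemma~\ref{lma:basic}, the new solutions restrict to exactly those old
solutions which meet the requirement. In particular, definable sets are
closed under intersections, restrictions to subtuples, and inverse
images of restrictions.

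Let $\emptyset\neq B\subseteq A$ be definable, and let $n\geq 2$. We say
that $B$ {\em $n$-absorbs} $A$ if the following holds for every pointed
instance and any $n$ tuples which lie in $A$ in all its solutions: if
each $n-1$ of the tuples lie in $B$ in some solution, then all $n$ lie
in $B$ in some solution. This implies the same for $n+1$. We say that
$B$ is {\em absorbing} if it $n$-absorbs $A$ for some $n$. Our aim here is

\begin{theorem}
\label{theo:absorb}
Every definable set with at least two members has a proper absorbing
subset.
\end{theorem}

The purpose of points is to supply a default row for superpositions.
The {\em base row} of a pointed type or solution is its least generic
row in the Horn case, and its point in the bijunctive case. Either way,
base rows restrict to base rows. Literals false in the base row are
{\em small}. A small literal is empty, a singleton or balanced. If rows
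are written as lists of the values of the small literals, then the base
row is $0\cdots0$ and {\em the generic rows are closed under meets}. In
the Horn case, this is because we have complemented only coordinates
that are constant on the generic rows. In the bijunctive case, the meet
of two rows is their majority with the base row.

\begin{lemma}
\label{lma:links}
\textup{(a)} In the bijunctive case, for literals $\ell,m$ of any signs,
it is expressible that $\ell\subseteq m$ with $\ell$, $m\setminus\ell$
and $\bar m$ all infinite.

\textup{(b)} Let $c\wedge\bar\ell$ be a row of a core type on at least
two atoms, all of whose neighbours are generic. If $\ell$ is positive,
or we are in the bijunctive case, this row does not have size $1$.
\end{lemma}
\begin{proof}
We begin with (b) for positive $\ell$. Suppose the row has a single
element, which we call exceptional. Take two copies of the type, the
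second primed, and impose $\ell\subseteq c'$. Then $c\setminus\ell'$ is
included in $(c\setminus\ell)\cup(c'\setminus\ell')$, so has at most two
elements. Superpose the copies as follows. The first exceptional
element gets a generic row outside $\ell'$, and the other elements of
its block get $c'\wedge\ell'$. The second exceptional element gets
$c\wedge\ell$, and the other elements of its block get a generic row
outside $\ell$. Then $\ell\subseteq c'$, the set $c'\setminus\ell$ is
infinite, and $|c\setminus\ell'|=2$. This contradicts
Lemma~\ref{lma:two}.

For (a), only the case $\ell=\bar y_1$, $m=y_2$ is not classical. Some
set of generic rows is bijunctive but not Horn, so has a prime implicate
consisting of two positive literals. Hence $y_1\vee y_2$ is available.
By Lemma~\ref{lma:basic}(a), there is a core type on $y_1,y_2$ in which
$00$ is finite and the other rows are generic. By what we have just
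shown, $00$ is empty. This proves (a). In the bijunctive case we can now
impose $\ell\subseteq c'$ for negative $\ell$ too, and the first
paragraph proves the rest of (b).
\end{proof}

In the Horn case, balanced small literals are positive. So in both
cases, for balanced small literals $\ell$ and $m$, we may impose
$\ell\subseteq m$ with $m\setminus\ell$ infinite, or
$\ell\cap m=\emptyset$ with $\bar\ell\cap\bar m$ infinite.

A {\em switch} is an instance with three tuples, its ports, together
with an expressible property of ports, called being {\em closed}. Ports
lacking it are {\em open}. We require that every core model has an open
port, and that for each $i$ there is a {\em chosen model} $\fA_i$ in
which only the $i$th port is open. Requiring the third port to be
closed gives a switch with two ports.

Switches arise as follows. Let $B\neq\emptyset$ consist of the members
of a definable set $A$ which have some expressible property, and suppose
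$B$ does not 3-absorb $A$. Take a pointed instance $(\Phi,o)$ witnessing
this, and add ``$o$ is infinite'' to $\Phi$. Every core model of the
result yields a solution of $(\Phi,o)$. So we have a switch, whose
ports, in core models, have types underlying members of $A$. Its chosen
models are solutions, and thus have base rows.

\begin{lemma}
\label{lma:switch}
Take a switch and an expressible condition on two ports, the
\emph{connector}. For a 3-CNF formula $F$, let $\Phi_F$ have a copy of
the switch as each clause block, a two-port copy as each variable block,
and a connector on each connection. The following cannot both hold for
all $F$:
\begin{enumerate}
\item[\textup{(i)}] no core model of $\Phi_F$ has a connection open at
both ends;
\item[\textup{(ii)}] if the blocks can be given chosen models with no
connection open at both ends, then $\Phi_F$ is satisfiable.
\end{enumerate}
\end{lemma}
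\begin{proof}
Otherwise, $\Phi_F$ is satisfiable just in case $F$ is, and $\cL$ is
hard.
\end{proof}

The next five lemmas treat the ways in which members of a definable set
$A$ can differ.

\begin{lemma}
\label{lma:one}
If a cell $c$ has size $1$ in some members of $A$ and is infinite in the
others, both occurring, then $A$ has a proper absorbing subset.
\end{lemma}
\begin{proof}
Otherwise, there is a switch in which a port is closed when $c$ is
infinite. Let the connector say that $c$ and $c'$ intersect and have
disjoint non-empty subsets. This fails if both are singletons, giving
(i). For (ii), superpose the chosen models. For each connection, pick a
closed end and one element of the cell at the other end, and give that
element a generic row inside the cell at the closed end. These choices
do not conflict, as two blocks have at most one connection.
\end{proof}

\begin{lemma}
\label{lma:chain}
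The set $A$ has a proper absorbing subset in each of these cases.
\begin{enumerate}
\item[\textup{(a)}] Its members are pointed types of one atom, and a
literal $\ell$ is empty in some but not all of them.
\item[\textup{(b)}] Its members are pointed types of two or more atoms
with a common base row. Written in terms of small literals, every row
other than $1\cdots1$ is generic in all members, while $1\cdots1$ is
empty in some but not all.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the types underlying members of $A$ {\em levels}. In (b), order
them by the size of $1\cdots1$. In (a), order them according as $\ell$
is empty, a singleton, balanced, the complement of a singleton, or
everything. Denote the lowest level by $0$. Write $\bx\sqsubseteq\by$
for inclusion between the corresponding literals $\ell$ in (a), and
between all corresponding small literals in (b). This is expressible by
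classical formulas.

If $\bx\sqsubseteq\by$, the level of $\bx$ is at most that of $\by$.
Conversely, a tuple of any level can be shrunk to any lower level and
enlarged to any higher one; in (b), move elements between the rows
$11\cdots1$ and $01\cdots1$. So upper and lower bounds on the level of a
tuple in $A$ are expressible. Assume that $A$ has no proper absorbing
subset.

Call a level $u>0$ {\em sufficient} if, for every $n$, there is a
pointed instance with $n$ tuples confined to $A$ such that they never
all have level $0$, but each can have level at most $u$ while the others
have level $0$. The highest level is sufficient, because the members of
level $0$ do not absorb $A$. Let $u$ be the least sufficient level and
$v$ its predecessor.

We claim that there is a pointed instance $E$ with two tuples confined
to $A$, one of which always has level at least $u$, and with solutions
of levels $(u,0)$ and $(0,u)$. If $v=0$, take $n=2$ above. Otherwise,
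let $n$ witness that $v$ is not sufficient, and take an instance for $u$
with tuples $\bx_0,\ldots,\bx_n$. Some tuple, say $\bx_0$, cannot have
level at most $v$ while the others have level $0$; if each could,
fixing one at level $0$ would contradict the choice of $n$. So, if we
bound the level of $\bx_0$ by $v$, the remaining tuples never all have
level $0$. Again by the choice of $n$, one of them, say $\bx_1$, cannot
then have level at most $v$ while $\bx_2,\ldots,\bx_n$ have level $0$.
Fixing $\bx_2,\ldots,\bx_n$ at level $0$ in the original instance
gives $E$.

Now take a switch in which a port is closed when its level is at least
$u$. The connector consists of a copy of $E$, with its cell declared
infinite, whose two tuples are $\sqsubseteq$-included in the two ports
respectively. Then (i) holds.

For (ii), assign each copy of $E$ to a block at a closed end of its
connection. Give it the solution with level $u$ at that end and level
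$0$ at the other, {\em idle}, end. A block and the copies assigned to it
form a {\em star}. If we ignore the inclusions at idle ends, each star
has a model with all the prescribed types: shrink each port concerned
to level $u$, and transport the solution of $E$ along a bijection. In
(a), the idle inclusions are vacuous, so any superposition of the stars
will do.

In (b), take the disjoint union of the stars. Give each element base
rows in all blocks and copies of $E$ outside its own star, with one
exception. Suppose a copy of $E$ in its star has its idle end at a block
$G$. The element's row on that idle tuple is not $1\cdots1$, so we can
give it a generic row of $G$ which agrees with this row on the connected
port. At most one such demand concerns $G$. Only generic rows have been
added, so no block or copy of $E$ changes its type. Each element
satisfies the inclusions issuing from copies of $E$ in its own star by
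construction, and satisfies the others because it has base rows in those
copies.
\end{proof}

\begin{lemma}
\label{lma:point}
The set of the two pointed types of a balanced atom has a proper
absorbing subset.
\end{lemma}
\begin{proof}
We first prove the following.
\begin{quote}
$(*)$ Let $c$ be a cell, and let $q_1,q_2,q_3$ be atoms balanced in all
models of an instance. If any two of the sets $c\setminus q_i$ can be
infinite together, then all three can.
\end{quote}
A counterexample is a switch whose $i$th port is closed when
$c\setminus q_i$ is infinite. Let the connector say that
$q\subseteq c'$ and that $c\setminus q'$ is infinite. As
$c\setminus q'\subseteq(c\setminus q)\cup(c'\setminus q')$, we have (i).
For (ii), superpose the chosen models, treating each connection as
follows. Elements of its clause block get a row outside $q$, which we
take inside $c$ if the variable end is closed. All other elements get a
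row inside $c'$; for elements of its variable block, we take this row
outside $q'$ if the clause end is closed. The three connections of a
clause block involve the same cell $c'$ and different variable blocks,
so these demands are compatible. Each connector is satisfied, proving
$(*)$.

We show that the type whose point lies outside the atom is 7-absorbing.
Let $p_1,\ldots,p_7$ be balanced in all solutions of $(\Phi,o)$; we may
add this to $\Phi$. Suppose the point can avoid any six of them. For a
triple $I$ of indices, apply $(*)$ to the cell
$c_I=o\wedge\bigwedge_{j\notin I}\bar p_j$. We obtain a core model
$\fA_I$ of $\Phi$ in which $c_I\setminus p_i$ is infinite for each
$i\in I$. In the Horn case, the meet of three corresponding generic rows
satisfies $o$ and avoids all seven atoms.

In the bijunctive case, let $\Phi'$ add to $\Phi$ that every
$o\setminus p_i$ is infinite. It suffices to find a model of $\Phi'$ with
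every $\bar p_i\wedge\bar p_j$ infinite, since a core model above it
then has a generic row satisfying $o\wedge\bigwedge_i\bar p_i$. If there
is none, take a minimal set $H$ of pairs $\{i,j\}$ whose demands cannot
be met together. By $(*)$ with $c=\bar p_i$, applied after adding the
other demands in $H$, no index $i$ lies in three pairs. So the graph $H$
is 3-colourable, and its seven vertices include an independent triple
$I$. But $\fA_I$ satisfies $\Phi'$ and meets the demand of every pair not
contained in $I$, a contradiction.
\end{proof}

\begin{lemma}
\label{lma:wire}
Let $\ell$ and the literals of a cell $c$ be small and balanced
throughout $A$, with $c$ always infinite. If $c\setminus\ell$ is
infinite in some but not all members, then $A$ has a proper absorbing
subset.
\end{lemma}
\begin{proof}
Otherwise, take a switch in which a port is closed when
$c\setminus\ell$ is infinite. The connector says that $c\setminus\ell'$
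is infinite and that, for each literal $m$ of $c'$, we have
$\ell\subseteq m$ with $m\setminus\ell$ infinite. As before, (i) holds.

For (ii), superpose the chosen models using base rows, except that an
element of a variable block lying in $\ell$ gets a generic row inside
$c'$ at each port connected to that of $\ell$. Take this row outside
$\ell'$ if the clause end is closed. The inclusions hold, and the clause
block's own elements make $c'\setminus\ell$ infinite. If the variable
end is closed, the infinitely many elements of its block in
$c\setminus\ell$ have base rows in the clause block, so lie outside
$\ell'$. If it is open, then infinitely many elements of its block lie
in $c\cap\ell$, and these have been placed outside $\ell'$.
\end{proof}

\begin{lemma}
\label{lma:member}
Let $c$ have size $1$ throughout $A$. Let $\ell$ be small throughout
$A$, and either always a singleton or always balanced. If
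$c\subseteq\ell$ in some but not all members, then $A$ has a proper
absorbing subset.
\end{lemma}
\begin{proof}
We show that the members with $c\setminus\ell\neq\emptyset$ absorb $A$.

\medskip\noindent
1. $\ell$ is a singleton. We use the following result of Bodirsky and
K\'ara~\cite{BKar08} (see also~\cite[Ch.~7]{Bod21}). If a relation $R$
on a countably infinite set $D$ is invariant under all permutations,
then either $R$ is preserved by an injection $D^2\to D$, applied
coordinatewise, or every permutation-invariant relation is definable
from $R$, $=$ and $\neq$ using conjunction and existential
quantification.

Take $(\Phi,o)$ with two tuples confined to $A$. Let $R$ be the set of
quadruples formed by the elements of $c_1,\ell_1,c_2,\ell_2$ in models
of $\Phi$ over $D$ in which $o$ is infinite and these four sets are
non-empty, one element being drawn from each set. Being a singleton is
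expressible, so $R$ is expressible as a relation between singletons. The
second alternative would make~\eqref{eq:choice} expressible, and $\cL$
hard. So an injection preserves $R$. If $c_1\neq\ell_1$ in one solution
and $c_2\neq\ell_2$ in another, $R$ therefore contains a quadruple with
both inequalities. Add to $\Phi$ that $o$ is infinite and that such a
quadruple exists, and take a core model. It yields a solution with
$c_1\neq\ell_1$ and $c_2\neq\ell_2$. This proves 2-absorption.

\medskip\noindent
2. $\ell$ is balanced. If absorption fails, there is a switch in which
a port is open when its {\em port element}, the element of $c$, lies in
$\ell$. The connector says that $c\cap c'\neq\emptyset$ and
$\ell\cap\ell'=\emptyset$, with $\bar\ell\cap\bar\ell'$ infinite. Then
(i) holds.

Given chosen models with no connection open at both ends, superpose
them using base rows, and merge connected port elements. A merged
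element takes the row of each constituent in that constituent's block,
and base rows elsewhere. This preserves the types of the blocks and
satisfies the connectors, provided that
\begin{quote}
$(\dagger)$ no merged element has two constituents in one block; and if
it has constituents in two connected blocks, they are the port elements
of that connection.
\end{quote}
Condition $(\dagger)$ holds if the three port elements coincide in every
chosen model. It also holds if they are pairwise distinct in every
chosen model, for then a merged element comes from one variable port and
the clause ports connected to it. It remains to obtain a switch of one
of these kinds.

Condition $(\dagger)$ is automatic for two blocks with one connection.
So we may {\em join} two switches, with any numbers of ports, by
connecting one port of each. The result is a switch on the remaining
ports. To open one of these, use its chosen model on its own side and
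open the joined port on the other side. The union of the two base rows
is generic and lies outside all the literals $\ell$, so serves as the
new base row.

Suppose the port elements do not always coincide. After renumbering,
those of ports 1 and 2 differ in $\fA_1$. Close port 3, and join two
copies of the resulting switch at port 2. Each chosen model of the join
uses $\fA_1$ on one side, so its two port elements differ. Now join a
copy of this two-port switch to each port of the original switch. The
three new port elements are pairwise distinct in every chosen model.
Hence (ii) holds for this switch, contradicting
Lemma~\ref{lma:switch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:absorb}]
We use induction on the length $m$ of the tuples. Let $m=1$. If all
members of $A$ have the same underlying type, the atom is balanced, and
Lemma~\ref{lma:point} applies. Otherwise, if a literal is empty in some
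member, Lemma~\ref{lma:chain}(a) applies. Failing that, some literal is a
singleton in some members and infinite in the others, and
Lemma~\ref{lma:one} applies.

Let $m\geq2$. If the restriction of $A$ to some $m-1$ coordinates has
two or more members, the inverse image of a proper absorbing subset of
that restriction is a proper absorbing subset of $A$. So assume that all
these restrictions are singletons. The members of $A$ then have the same
point and base row, and agree on the combined size of any two
neighbouring rows. Write rows in terms of small literals. Some row
{\em varies}, that is, has different sizes in different members.

Suppose a varying row and one of its neighbours have finite combined
size. By Theorem~\ref{theo:core} this size is $1$. Then
Lemma~\ref{lma:member} applies, with $c$ the union of the two rows and
$\ell$ the small literal on which they differ.

Otherwise, in any member where a varying row $e$ is finite, all its
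neighbours are generic. There is such a member. As generic rows are
closed under meets, $e$ has at most one $0$.

Suppose some varying row has exactly one $0$, and write it as
$c\wedge\bar\ell$. In a member where it is finite, both $1\cdots1$ and
$0\cdots0$ are generic. Hence all literals are balanced and $c$ is
infinite, throughout $A$. By Lemma~\ref{lma:links}(b), the row never has
size $1$. So it takes the sizes $0$ and $\infty$, and
Lemma~\ref{lma:wire} applies.

Finally, suppose only $1\cdots1$ varies. Its neighbours are generic, and
every other row is a meet of them. If $1\cdots1$ is sometimes empty,
Lemma~\ref{lma:chain}(b) applies. If not, Lemma~\ref{lma:one} does.
\end{proof}

\section{Refutation calculi and the dichotomy}
\label{sec:main}
We can now obtain the principal result.

\begin{theorem}
\label{theo:main}
Let $\cL$ be a first-order language.
\begin{enumerate}
\item[\textup{(a)}] $\mathrm{Sat}(\cL)$ is in \PTIME{} or is
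\NPTIME-complete.
\item[\textup{(b)}] If $\cL$ does not isolate $2$, then $\cL$ has a
refutation calculus if and only if it is not hard.
\end{enumerate}
Moreover, some first-order language which isolates $2$ has its
satisfiability problem in \PTIME{}, but has no refutation calculus.
\end{theorem}

Let $\fB$ be a finite relational structure with unary and binary
relations, including all singletons. A {\em tree} over $\fB$ is a finite
tree whose nodes carry any number of its unary relations, and whose
edges each carry one of its binary relations, in either direction. A
solution assigns elements of $\fB$ to the nodes in accordance with these
labels. Define {\em tree-definable} sets and absorption as in
Section~\ref{sec:absorb}, with trees and nodes in place of pointed
instances and tuples. Call $\fB$ {\em $n$-reducible} if every
tree-definable set with at least two elements has a proper
$n$-absorbing subset in this sense. The next proof follows the treatment
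of absorption in~\cite{BK14}, but uses no algebraic operations.

\begin{lemma}
\label{lma:select}
Let $\fB$ be $n$-reducible and $X$ a finite set. For $x,y\in X$, let
$P_x\neq\emptyset$ and $P_{xy}\subseteq P_x\times P_y$ be relations of
$\fB$. Suppose that, for all $x,y,z$, the relation $P_{xx}$ is the
identity on $P_x$, $P_{yx}$ is the converse of $P_{xy}$, and
$P_{xy}\subseteq P_{xz}\circ P_{zy}$. Then there are $a_x\in P_x$ with
$(a_x,a_y)\in P_{xy}$ for all $x,y$.
\end{lemma}
\begin{proof}
A {\em pattern} is a sequence $x_0,\ldots,x_r$ from $X$, with $r\geq1$.
A {\em walk} along it is a sequence $a_0,\ldots,a_r$ with
$(a_i,a_{i+1})\in P_{x_ix_{i+1}}$. For $x\in W\subseteq X$ and
$a,b\in P_x$, write $a\sim_W b$ if there is a walk from $a$ to $b$ along
some pattern from $x$ to $x$ within $W$. This is an equivalence
relation. Call a family of non-empty tree-definable sets
$D_x\subseteq P_x$ {\em good} if:
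\begin{enumerate}
\item[(G1)] each element of $D_x$ is $P_{xy}$-related to an element of
$D_y$;
\item[(G2)] if $\pi$ is a pattern from $x$ to $x$ whose set of entries
is $W$, then for all sufficiently large $j$, any $a\sim_W b$ in $D_x$
are joined along $\pi^j$ by a walk within the sets $D$.
\end{enumerate}

The family $(P_x)$ is good. Indeed, by induction, any pair in $P_{xy}$
is joined along every pattern from $x$ to $y$. This gives (G1). It also
gives (G2), since for large $j$ we can cut $\pi^j$ into pieces with the
same endpoints as the steps of any given pattern from $x$ to $x$ within
$W$. We show that a good family not consisting of singletons can be
shrunk. A good family of singletons proves the lemma, by (G1).

For $B\subseteq D_x$ and a pattern $\pi$ starting at $x$, let $B+\pi$ be
the set of endpoints of walks from $B$ along $\pi$ within $D$. If $B$
$n$-absorbs $D_x$, then $B+(x,y)$ $n$-absorbs $D_y$. To see this, attach
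to each of the $n$ nodes concerned a new node confined to $D_x$, by an
edge $P_{xy}$, and use (G1).

Form a directed graph on the pairs $(x,B)$ with $B$ a proper
$n$-absorbing subset of $D_x$. It has an edge from $(x,B)$ to
$(y,B+(x,y))$ whenever $B+(x,y)\neq D_y$. The graph is non-empty, so has
a strongly connected component $C$ with no outgoing edge. For each $x$,
at most one pair $(x,B)$ lies in $C$. For suppose $B'=B+\pi$ and
$B=B'+\sigma$. Each $b\in B'$ is $\sim_W$-equivalent to a member of $B$,
where $W$ is the set of entries of $\pi\sigma$. By (G2),
$b\in B+(\pi\sigma)^j=B$. The reverse inclusion is symmetric.

Put $D'_x=B$ if $(x,B)\in C$, and $D'_x=D_x$ if there is no such $B$.
The set $D'_y+(y,x)$ is always either $D'_x$ or $D_x$, so $D'$ satisfies
(G1).

For (G2), let $h$ be $n$ times the number of distinct pairs
$(D'_x,D_x)$. In a tree whose nodes are confined to sets $D_x$, any
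minimal unsatisfiable collection of further demands that nodes lie in
the corresponding $D'_x$ has fewer than $h$ members. Otherwise, $n$ of
them would concern the same pair, and building the rest into the tree
would contradict absorption.

Let $a\sim_W b$ lie in $D'_x$. For large $j$, divide $\pi^j$ into $h$
segments, each a power of $\pi$ to which (G2) for $D$ applies. View
$\pi^j$ as a tree confined to $D$, with its ends fixed at $a$ and $b$. If
it has no solution within $D'$, a minimal unsatisfiable collection of
demands avoids the interior of some segment. Using (G1), walk within
$D'$ forwards from $a$ to the start of that segment, and backwards from
$b$ to its end. The two elements reached are $\sim_W$-equivalent, so can
be joined within $D$ along the segment. The resulting walk meets all
the demands in the collection, a contradiction.
\end{proof}

Put $K=2k+1$.

\begin{lemma}
\label{lma:patch}
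Let $V$ be a finite set of atoms, with a type $\tau_U$ for each
$U\subseteq V$ of at most $K$ atoms, such that $\tau_U$ is a restriction
of $\tau_{U'}$ whenever $U\subseteq U'$. Suppose all sizes are $0$, $1$
or $\infty$, and the sets of generic rows are all Horn or all
bijunctive. Then some structure has type $\tau_U$ on every $U$ with
$|U|\leq k$.
\end{lemma}
\begin{proof}
Let $|U|\leq k$, and let $\rho$ have size $1$ in $\tau_U$. Extend it to a
row $\hat\rho$ on $V$ by giving each atom $v$ its value in the unique
non-empty extension of $\rho$ in $\tau_{U\cup\{v\}}$. If $|U'|\leq k+1$,
then $\hat\rho$ agrees with the unique non-empty extension of $\rho$ in
$\tau_{U\cup U'}$. So its restriction $\rho'$ to $U'$ is non-empty in
$\tau_{U'}$. If, moreover, $|U'|\leq k$ and $\rho'$ has size $1$, then
applying this to each $U'\cup\{v\}$ shows that
$\hat\rho=\widehat{\rho'}$.

Take one element for each distinct row $\hat\rho$, and infinitely many
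for each row on $V$ whose restrictions to at most $k$ atoms are all
generic. Rows of size $0$ or $1$ now have the right size. It remains to
extend any generic row $\rho$ of $\tau_U$, where $|U|\leq k$, to a row
of the second kind.

If the generic rows are Horn, give $v$ the least value it takes in a
generic extension of $\rho$ in $\tau_{U\cup\{v\}}$. On any $U\cup U'$
with $|U'|\leq k$, the result is the meet of all generic extensions of
$\rho$, and so is generic. If they are bijunctive, extend $\rho$ one atom
at a time, keeping all restrictions to two atoms generic. Were the value
$0$ for $v$ excluded by the value of $u$, and the value $1$ by that of
$u'$, our generic row on $\{u,u'\}$ would have no generic extension to
$\{u,u',v\}$, which is impossible. By bijunctivity, the final row is
generic on every set of at most $k$ atoms.
\end{proof}

\begin{lemma}
\label{lma:program}
If $\cL$ is not hard, some Datalog program, with at most $3K$ atoms in
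each rule, rejects exactly the sets of $\cL$-formulas having no infinite
model.
\end{lemma}
\begin{proof}
By Theorem~\ref{theo:core}, there are finitely many core types of tuples
of length at most $3K$. Given $\Phi$, maintain a set $T_\bx$ of core
types for each such tuple $\bx$ of its atoms. Initially, $T_\bx$ contains
those which respect the repetitions in $\bx$ and satisfy the formulas of
$\Phi$ on its atoms. Whenever the entries of $\by$ occur in $\bx$,
intersect $T_\by$ with the restriction of $T_\bx$, and $T_\bx$ with the
inverse image of $T_\by$. Reject if some set becomes empty. This is a
Datalog program, with a symbol for each set of types that can arise. If
$\Phi$ has an infinite model, it has a core model, whose types are never
removed.

Suppose the process stabilizes without rejecting. Let $\fB$ have as
elements the pointed types of $K$-tuples. Its unary relations are the
definable sets, and its binary relations are obtained from definable
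sets of pointed types of $2K$-tuples by restricting to the two halves.
A tree over $\fB$ gives a pointed instance with a $K$-tuple for each
node. Solutions of that instance induce solutions of the tree. Every
solution of the tree arises in this way, as we see by amalgamating along
the edges and passing to a core model (Lemma~\ref{lma:basic}). Hence, by
Theorem~\ref{theo:absorb}, $\fB$ is $n$-reducible for some $n$.

Let $X$ be the set of $K$-tuples of atoms of $\Phi$. Obtain $P_\bx$ and
$P_{\bx\by}$ by pointing the members of $T_\bx$ and $T_{\bx\by}$ in all
possible ways. These are relations of $\fB$, by the closure properties
of definable sets. The final sets $T$ restrict onto one another, and a
generic row of a restriction always extends to a generic row. So the
hypotheses of Lemma~\ref{lma:select} hold. That lemma selects a type for
every $K$-tuple so that any two agree on shared atoms. By
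Theorem~\ref{theo:core} and Lemma~\ref{lma:patch}, $\Phi$ has an infinite
model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lma:hard}, we may assume $\cL$ is not hard. By compactness,
a finite set of formulas is satisfiable just in case it has an infinite
model or a model whose size $\cL$ isolates.

If $\cL$ isolates $n$, then a fixed set of formulas, including some that
give $n$ disjoint non-empty sets, forces the domain to have exactly $n$
elements. Adding this set on fresh atoms reduces satisfiability over an
$n$-element domain to $\mathrm{Sat}(\cL)$. Over that domain, the
classical forms encode $n$-colourability: vertices are non-empty sets,
and adjacent vertices are disjoint. So $n\leq2$.

Over a one-element domain, the forms are Boolean relations, and include
both constants, implication and $\neg(p\wedge q)$. By Schaefer's
theorem~\cite{Sch78}, such a collection is either wholly Horn, or wholly
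bijunctive, or defines every Boolean relation by conjunction and
existential quantification. If $\cL$ isolates $1$, the last case would
make it hard. In the other two, a Datalog program detects
unsatisfiability. Conjoining its goal with that of
Lemma~\ref{lma:program} when necessary, we obtain (b) from
Lemma~\ref{lma:datalog}.

Satisfiability over a two-element domain is a constraint satisfaction
problem with four values. By the theorem of Bulatov~\cite{Bul17} and
Zhuk~\cite{Zhuk20}, every such problem with finitely many values is in
\PTIME{} or is \NPTIME-complete. This gives (a).

For the last statement, add to the classical forms a form $Q(a,b,c,d)$
saying that the domain has two elements, that $a,b,c,d$ are singletons,
and that $a=b$ if and only if $c=d$. A set of formulas not using $Q$ is
classical. For any other, we may take the domain to be $\mathbb{Z}_2$,
so that $Q$ says $a+b+c+d=0$. All five forms are preserved by the
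operation
\[
(X,Y,Z)\mapsto\{x+y+z\mid x\in X,\ y\in Y,\ z\in Z\}
\]
on subsets of $\mathbb{Z}_2$. This operation is symmetric and idempotent,
so is a weak near-unanimity operation, and preservation by such an
operation puts the problem in \PTIME{}~\cite{Bul17,Zhuk20}. But, using two
disjoint singletons as constants, the language encodes linear equations
over $\mathbb{Z}_2$. By the result of~\cite{ABD09} quoted in
Lemma~\ref{lma:hard}, it has no refutation calculus.
\end{proof}

\section{Deciding whether a refutation calculus exists}
\label{sec:decide}
This section proves the following pair of results, in which a language
is given by sentences defining its forms.

\begin{theorem}
\label{theo:dec}
It is decidable whether an identity-free language has a refutation
calculus.
\end{theorem}

\begin{theorem}
\label{theo:undec}
It is undecidable whether a first-order language has a refutation
calculus.
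\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:dec}]
We show that each answer has a finite, checkable witness. Let $\sX_0$
consist of all valid rules with at most $3K$ atoms whose forms are
identity-free and have at most $3K$ places. Up to renaming, this set is
finite and computable. If $\cL$ has a refutation calculus, it is not
hard; as it isolates no number, Lemmas~\ref{lma:program}
and~\ref{lma:datalog} show that $\sX_0$ is a refutation calculus. So a
negative answer is witnessed by an unsatisfiable finite set which
$\sX_0$ fails to refute.

A witness for a positive answer has three parts.
\begin{enumerate}
\item A set $M$ of types of tuples of length at most $3K$, closed under
restriction, with sizes in $\{0,1,\infty\}$, whose sets of generic rows
are all Horn or all bijunctive. It determines a program as in
Lemma~\ref{lma:program}, with $M$ in place of the core types.
\item An interpretation of the program's symbols by identity-free forms
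which makes its rules valid and its goal false.
\item A number $n$ and an $n$-reducible structure $\fB$ on the pointed
versions of the $K$-place types in $M$, whose relations include those
induced by the sets occurring in the program.
\end{enumerate}
Given such data, the program rejects no satisfiable set, by the second
part. It rejects every unsatisfiable set, by the last paragraph of the
proof of Lemma~\ref{lma:program}. Conversely, we have constructed such
data whenever $\cL$ is not hard. The first two parts are evidently
checkable. As for the third, tree-definability of a given set, and
$n$-absorption of one given set by another, are questions of
satisfiability or validity in monadic second-order logic over finite
labelled trees. These are decidable~\cite{TW68}.
\end{proof}

For Theorem~\ref{theo:undec}, we construct a language which can force a
set to have three elements only by describing a halting computation.
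Let $M$ be a deterministic two-counter machine, whose states are
positive integers, started in state $3$ with both counters zero. It is
undecidable whether such a machine halts~\cite{Min67}.

For a tuple $\bx=(x_1,\ldots,x_5)$, let $c_i(\bx)$ be the set of
elements lying outside $x_i$ and inside the other four sets. Call $\bx$
a {\em code} if all five sets $c_i(\bx)$ are non-empty, and just three
elements belong to none of them, these having the rows $10000$, $11000$
and $11100$. The {\em value} of a code is the triple of cardinals
$(|c_1|-1,|c_2|-1,|c_3|)$, read as two counters and a state. Call $\bx$
{\em high} if some element lies in all five sets. Call it {\em low} if
it is not high and some element lies in none of them. A code is neither
high nor low. The language $\cL_M$ adds three first-order forms to the
classical ones:
\begin{itemize}
\item $\mathrm{Start}(\bx)$: $\bx$ is low, or is a code with value
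$(0,0,3)$;
\item $\mathrm{Stop}(\bx)$: $\bx$ is high, or is a code whose state is
halting;
\item $\mathrm{Step}(\bx,\by)$: $\bx$ is high, or $\by$ is low, or both
are codes and $\by$ follows from $\bx$ by an instruction of $M$.
\end{itemize}
The last condition means that the states and zero tests match the
instruction, and that, for $i=1,2$, the set $c_i(\by)$ is $c_i(\bx)$ with
one element added, one removed, or no change, as the instruction
prescribes. For a set $\Phi$ of $\cL_M$-formulas, let $\Phi^-$ result
from deleting all the alternatives that mention codes.

\begin{lemma}
\label{lma:escape}
If $M$ does not halt, then $\Phi$ is satisfiable if and only if
$\Phi^-$ is.
\end{lemma}
\begin{proof}
Clearly $\Phi^-$ entails $\Phi$. Let $\fA\models\Phi$, and call a code in
$\fA$ {\em reached} if its value occurs in the run of $M$. Add one
element lying in no atom. For each unreached code $\bx$, add an element
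lying in exactly those atoms which include some $x_i$ in $\fA$. Any two
entries of a code intersect, so the classical formulas remain true. High
tuples remain high, and unreached codes become high.

We claim that a tuple $\by$ which was low or a reached code is now low.
Otherwise, there is an unreached code $\bx$ and a map $\pi$ with
$x_{\pi(j)}\subseteq y_j$ in $\fA$ for all $j$. Any four entries of $\bx$
intersect, and $\by$ was not high, so $\pi$ is a permutation. The entries
of $\by$ therefore cover $\fA$, and $\by$ must be a code. Each element
lies in at least as many entries of $\by$ as of $\bx$. For each tuple,
exactly one element lies in one entry, one in two, one in three, and all
others in four. It follows successively that these elements are the
same for both tuples, so that $y_j=x_{\pi(j)}$. Their rows show that
$\pi$ fixes $1$, $2$ and $3$. Thus $\bx$ and $\by$ have the same value, a
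contradiction.

Initial codes are reached, halting codes are unreached, and a code
following a reached code is reached. So the enlarged structure
satisfies $\Phi^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:undec}]
Suppose $M$ halts after $r$ steps. The formulas
\[
\mathrm{Start}(\bx_0),\qquad
\mathrm{Step}(\bx_i,\bx_{i+1})\quad(0\leq i<r),\qquad
\mathrm{Stop}(\bx_r)
\]
have a countably infinite model in which the tuples code the run. If
$\bx_0$ were low in some model, then every $\bx_i$ would be low,
contradicting $\mathrm{Stop}(\bx_r)$. So $c_3(\bx_0)$ has exactly three
elements in every model. By Lemmas~\ref{lma:two} and~\ref{lma:hard},
$\cL_M$ has no refutation calculus.

Suppose $M$ does not halt. Given $\Phi$, say that $q$ is {\em above} $p$
if a chain of zero or more formulas $\forall(\cdot,\cdot)$ between atoms
leads from $p$ to $q$ in $\Phi$. We define two notions by simultaneous
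induction. A tuple is {\em blocked} if the atoms above its entries
include some $p,q$ with $\forall(p,\bar q)\in\Phi$, or include all entries
of a marked tuple. A tuple $\by$ is {\em marked} if $\Phi$ contains
$\mathrm{Start}(\by)$, or contains $\mathrm{Step}(\bx,\by)$ with $\bx$
blocked. Reject $\Phi$ if it contains any of the following:
\begin{itemize}
\item $\mathrm{Stop}(\bx)$, with $\bx$ blocked;
\item $\exists(p,q)$, with $(p,q)$ blocked;
\item $\exists(p,\bar q)$, with $(p)$ blocked or $q$ above $p$.
\end{itemize}
Only tuples of length at most five matter, so this is a Datalog program.
In any model of $\Phi^-$, blocked tuples have empty intersection and
marked tuples are low. So if $\Phi$ is rejected, $\Phi^-$ is
unsatisfiable. If $\Phi$ is not rejected, take as elements the
upward-closed sets of atoms which are not blocked, including the empty
set, and let each lie in the atoms it contains. Marked tuples are then
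low and unblocked tuples high, and $\Phi^-$ holds. By
Lemmas~\ref{lma:escape} and~\ref{lma:datalog}, $\cL_M$ has a refutation
calculus.
\end{proof}

\end{document}
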